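\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tb}{\overline{\mathbb{T}}}
\newcommand{\Tt}{\widetilde{\mathbb{T}}}

\title[Unwinding loops by two covering projections]{A short proof that two covering projections unwind any essential loop of the Brazas--Fischer continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\T$ be the mapping torus of the shift on the infinite earring $\E$. We give a short proof of the following theorem of Brazas and Fischer:
(a) Loops of $\E$ lift to loops in every covering space of $\T$;
(b) Each essential loop of $\T$ lifts to a non-loop under some composition of two covering projections.
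We obtain the second covering as a pullback, using the fact that the infinite cyclic cover of $\T$ retracts onto each of its levels. The one deep input of the original proof, the $\pi_1$-shape injectivity of $\E$, is proved here in a few lines from the Arzel\`a--Ascoli theorem.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A composition of covering projections is always a fibration with unique path lifting, but it need not be a covering projection. It may even detect loops that no covering projection detects. Let us say that a pointed fibration with unique path lifting {\em unwinds} a based loop if the lift starting at the basepoint is not a loop. For connected and locally path-connected $X$, the classes of loops that no covering projection unwinds form a normal subgroup of $\pi_1(X,x)$, the {\em Spanier group} $\pi^s(X,x)$ \cite[2.5.11 \& 2.5.13]{S}. It contains the image of the fundamental group of Spanier's universal fibration with unique path lifting over $X$.

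Brazas and Fischer \cite{BF} showed that this inclusion can be proper. Their example is the mapping torus $\T$ of the shift on the infinite earring $\E$. Their main theorem \cite[Theorem~4.1]{BF}, which is also Theorem~\ref{main} below, says that no covering projection over $\T$ unwinds a loop of $\E$, whereas each essential loop of $\T$ is unwound by a composition of two. The first of the two is the infinite cyclic covering $\Tb\to\T$. The second is assembled in \cite[\S3]{BF} from a bi-infinite sequence of coverings of $\E$ and maps between them, defined separately in three ranges of indices, in one of them by induction. Loops are then followed through this space by means of a normal form in $\pi_1(\T,\ast)$ and a free product decomposition of $\pi_1(\E,\ast)$. The argument also quotes the $\pi_1$-shape injectivity of $\E$: an essential loop of $\E$ remains essential under the retraction onto some finite union of its circles.

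We give a proof that uses only elementary covering space theory and the Arzel\`a--Ascoli theorem. It rests on two formulas. Formula~(\ref{rho}) retracts all of $\Tb$ onto any one of its levels, so that the second covering can be taken to be a pullback. This removes the level-by-level construction, the normal form and the free product decomposition. Formula~(\ref{H}) contracts the null-homotopic loops of a graph without loss of equicontinuity, and shape injectivity follows by passing to a limit.

Several ingredients come from earlier work. The spaces $\T$ and $\Tb$, the sliding of loops along $\Tb$, and the idea of the proof of part (a) are from \cite{BF}. So is the left inverse $g$ of the shift, which serves there to prove $\pi_1$-injectivity. Producing coverings from maps to polyhedra is standard; see, for instance, \cite[\S3]{CP}. Shape injectivity of $\E$ is due to Griffiths \cite{G} and Morgan and Morrison \cite{MM}; see \cite{dS,CC} for other treatments and \cite{EK} for one-dimensional spaces. Lifting to trees and taking limits of null-homotopies are familiar techniques in that subject. Formula~(\ref{H}) adapts the classical observation that a continuous semilattice or majority operation kills homotopy groups (see \cite{T}), and Lemma~\ref{tree} is a standard property of the projection of a tree onto an arc (compare the retractions in \cite[\S3]{BK}).

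Throughout, $I=[0,1]$, and loops are based at the basepoint, except that they may be moved by free homotopies.

\section{The space $\T$ and its covering $q:\Tb\to\T$}

\noindent The {\em infinite earring} is $\E=C_1\cup C_2\cup\cdots\subseteq\mathbb{R}^2$, where the circle $C_m$ has center $(\frac1m,0)$ and passes through the basepoint $\ast=(0,0)$. The {\em shift} $f:\E\to\E$ is given by $f(x)=\frac{m}{m+1}x$ for $x\in C_m$. It is a homeomorphism onto $C_2\cup C_3\cup\cdots$. Extending its inverse by $g(C_1)=\{\ast\}$, we obtain a map $g:\E\to\E$ with $g\circ f=id_\E$.

The mapping torus and the bi-infinite mapping telescope of $f$ are
\begin{align*}
\T&=(\E\times I)\big/\,(x,1)\sim(f(x),0),\\
\Tb&=(\E\times I\times\mathbb{Z})\big/\,(x,1,i)\sim(f(x),0,i+1).
\end{align*}
We write their points as $\langle x,t\rangle$ and $\langle x,t,i\rangle$, with basepoints $\langle\ast,0\rangle$ and $\langle\ast,0,0\rangle$. Both spaces are path connected and, as quotients of locally path-connected spaces, locally path connected. We regard $\E$ as a subspace of $\T$ via $x\mapsto\langle x,0\rangle$. The {\em $k$th level} of $\Tb$ is the image of the map $\iota_k:\E\to\Tb$ given by $\iota_k(x)=\langle x,0,k\rangle$.

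The group $\mathbb{Z}$ acts on $\Tb$ by translating the last coordinate, with orbit map
\[q:\Tb\to\T,\qquad q\langle x,t,i\rangle=\langle x,t\rangle.\]
The {\em height} $t+i$ of $\langle x,t,i\rangle$ is a continuous function on $\Tb$, which the generator raises by $1$. So the points with height in a given open interval of length $1$ form an open set with pairwise disjoint translates, and $q$ is a covering projection.

For $k\in\mathbb{Z}$, define $\rho_k:(\Tb,\ast)\to(\E,\ast)$ by
\begin{equation}\label{rho}\tag{$\mathcal R$}
\rho_k\langle x,t,i\rangle=
\begin{cases}
f^{k-i}(x)&\text{if } i\leqslant k,\\
g^{i-k}(x)&\text{if } i\geqslant k.
\end{cases}
\end{equation}
The formula takes the same value at $(x,1,i)$ and $(f(x),0,i+1)$. This is immediate for $i<k$, and it follows from $g\circ f=id_\E$ for $i\geqslant k$. Hence $\rho_k$ is well defined and continuous. Moreover, $\rho_k\circ\iota_k=id_\E$.

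\begin{lemma}\label{slide}
Every loop $\overline{\alpha}$ of $\Tb$ is freely homotopic to $\iota_k\circ\rho_k\circ\overline{\alpha}$ for some $k$.
\end{lemma}

\begin{proof}
By compactness, $\overline{\alpha}$ lies in the set of points with height in $[-k,k]$ for some $k\geqslant1$. This set is a chain of $2k$ mapping cylinders of $f$. Slide each cylinder along the $I$-coordinate into its upper end, beginning with the lowest. The resulting homotopy carries each point $z$ of the chain to $\iota_k(\rho_k(z))$.
\end{proof}

\section{Unwinding the loops of $\E$}

\noindent Let $T$ be a simplicial tree with root $o$. For points $x,y\in T$, let $[x,y]$ denote the (possibly degenerate) arc between them. It is traced by any path from $x$ to $y$ that does not backtrack, and it lies in the image of every path from $x$ to $y$. Define the point $x\wedge y$ by
\[[o,x]\cap[o,y]=[o,x\wedge y].\]
Then $x\wedge y=y\wedge x$, $x\wedge x=x$, and $x\wedge o=o$.

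\begin{lemma}\label{tree}
If $x\wedge y\neq x\wedge y'$, then every path from $y$ to $y'$ passes through both of these points.
\end{lemma}

\begin{proof}
Put $a=x\wedge y$ and $a'=x\wedge y'$. The arcs $[y,a]$ and $[a',y']$ meet $[o,x]$ only in $a$ and $a'$, respectively, while $[a,a']$ is a nondegenerate subarc of $[o,x]$. So the concatenation of $[y,a]$, $[a,a']$ and $[a',y']$ does not backtrack, and $a,a'\in[y,y']$.
\end{proof}

Put $W_n=C_1\cup\cdots\cup C_n$ and let $r_n:\E\to W_n$ be the retraction that collapses the other circles to $\ast$. Since $W_n$ is a finite graph, it has a universal covering $u_n:(T_n,o)\to(W_n,\ast)$ by a tree.

\begin{proposition}[Shape injectivity of $\E$]\label{earring}
If $\beta$ is an essential loop of $\E$, then $u_n$ unwinds $r_n\circ\beta$ for some $n$.
\end{proposition}

\begin{proof}
Suppose that every $\beta_n=r_n\circ\beta$ lifts to a loop $\widetilde{\beta}_n$ at $o\in T_n$. Define functions $H_n:I^2\to\E$ by
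\begin{equation}\label{H}\tag{$\mathcal H$}
H_n(s,t)=u_n\big(\widetilde{\beta}_n(s)\wedge\widetilde{\beta}_n(t)\big).
\end{equation}
Then $H_n(t,t)=\beta_n(t)$ and $H_n(\partial I^2)=\{\ast\}$.

Since $|r_n(x)-x|\leqslant 2/n$ for all $x$, the sequence $(\beta_n)$ converges uniformly to $\beta$ and is therefore equicontinuous. For $t\leqslant t'$, Lemma~\ref{tree} shows that $H_n(s,t)$ and $H_n(s,t')$ either coincide or both lie in $\beta_n([t,t'])$. Thus
\[|H_n(s,t)-H_n(s,t')|\leqslant\operatorname{diam}\beta_n([t,t']).\]
By symmetry, the same estimate holds in the first variable, so $(H_n)$ is equicontinuous. As $\E$ is compact, the Arzel\`a--Ascoli theorem gives a subsequence converging to a continuous map $H:I^2\to\E$. We have $H(t,t)=\beta(t)$ and $H(\partial I^2)=\{\ast\}$. The diagonal of $I^2$ is homotopic, relative to its endpoints, to a path in $\partial I^2$. Hence $\beta$ is null-homotopic.
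\end{proof}

\section{Main theorem}

\begin{theorem}[Brazas--Fischer]\label{main}$ $

{\em (a)} No covering projection $p:(E,e)\to(\T,\ast)$ unwinds any loop $\alpha$ of $(\E,\ast)\subseteq(\T,\ast)$.

{\em (b)} If $\alpha$ is an essential loop of $(\T,\ast)$, then there exist covering projections
\[(E_2,e_2)\stackrel{p_2}{\longrightarrow}(E_1,e_1)\stackrel{p_1}{\longrightarrow}(\T,\ast),\]
with path-connected total spaces, such that $p_1\circ p_2$ unwinds $\alpha$.
\end{theorem}

\begin{proof}
(a) For large $k$, the set $f^k(\E)$ lies in an evenly covered neighborhood of $\ast$, so that all lifts of $f^k\circ\alpha$ are closed. Applying the homotopy $(x,t)\mapsto\langle x,t\rangle$ $k$ times gives a free homotopy in $\T$ from $\alpha$ to $f^k\circ\alpha$. Lift it to a homotopy of paths, beginning with the lift of $\alpha$ at $e$. The two endpoints trace lifts of one and the same path. They agree at the end of the homotopy, hence also at its beginning.

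(b) Take $p_1=q$ and let $\overline{\alpha}$ be the lift of $\alpha$ at $\ast\in\Tb$. If $\overline{\alpha}$ is not a loop, take $p_2=id$. Otherwise, $\overline{\alpha}$ is an essential loop. By Lemma~\ref{slide}, some $\rho_k\circ\overline{\alpha}$ is essential in $\E$. By Proposition~\ref{earring}, there is an $n$ for which the lift $\gamma$ of $r_n\circ\rho_k\circ\overline{\alpha}$ at $o\in T_n$ is not a loop. Let $p_2$ be the pullback of the covering projection $u_n$ along $r_n\circ\rho_k$:
\[E_2=\{(z,y)\in\Tb\times T_n\mid r_n(\rho_k(z))=u_n(y)\},\qquad p_2(z,y)=z.\]
The lift of $\alpha$ at $e_2=(\ast,o)$ is $(\overline{\alpha},\gamma)$, which is not a loop. Finally, since $\Tb$ is connected and locally path connected, we may replace $E_2$ by the path component of $e_2$.
\end{proof}

For completeness, we deduce the five properties listed in the abstract of \cite{BF}, much as is done there. Since $\rho_0\circ\iota_0=id_\E$, the group $\pi_1(\E,\ast)$ injects into $\pi_1(\Tb,\ast)$ and hence into $\pi_1(\T,\ast)$.

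\begin{corollary}
The covering projection $q$ is universal, and the group $q_\#\pi_1(\Tb,\ast)$ is uncountable and equal to $\pi^s(\T,\ast)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{slide}, each element of $q_\#\pi_1(\Tb,\ast)$ is conjugate to the class of a loop of $\E$, so it lies in $\pi^s(\T,\ast)$ by Theorem~\ref{main}(a). The reverse inclusion holds for any covering projection. By the lifting criterion, $q$ factors through every connected covering of $\T$. For $A\subseteq\mathbb{N}$, consider a loop of $\E$ that runs once around each $C_m$ with $m\in A$, in increasing order. The retractions of $\E$ onto its circles distinguish the classes of these uncountably many loops.
\end{proof}

\begin{corollary}
Each essential loop of $\Tb$ is unwound by a covering projection over $\Tb$, but no covering projection over $\Tb$ is universal.
\end{corollary}

\begin{proof}
The first assertion was shown in the proof of Theorem~\ref{main}(b). A universal covering space of $\Tb$ would therefore be simply connected, and all loops in some neighborhood of $\ast$ would contract in $\Tb$. But the circles $\iota_0(C_m)$ are essential and shrink to $\ast$.
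\end{proof}

\begin{corollary}
Let $p:(\Tt,\ast)\to(\T,\ast)$ be universal among pointed fibrations with unique path lifting and path-connected total space. Then $\Tt$ is simply connected, and $p$ is not a path component of an inverse limit of coverings of $\T$.
\end{corollary}

\begin{proof}
The map $p$ factors through every composition $p_1\circ p_2$ from Theorem~\ref{main}(b), so it unwinds all essential loops. Since $p_\#$ is injective \cite[2.3.4]{S}, we get $\pi_1(\Tt,\ast)=1$. On the other hand, Theorem~\ref{main}(a), applied in each coordinate, shows that no inverse limit of coverings of $\T$ unwinds the essential loop that runs once around $C_1$.
\end{proof}

\section{Some final remarks}

\begin{remark}
In Theorem~\ref{main}(b), one can take $p_2$ to have finitely many sheets. Indeed, the free group $\pi_1(W_n,\ast)$ is residually finite, so some finite covering of $W_n$ unwinds $r_n\circ\rho_k\circ\overline{\alpha}$, and we may pull it back in place of $u_n$.
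\end{remark}

\begin{remark}
Any proof of Theorem~\ref{main} also proves Proposition~\ref{earring}. To see this, let $\beta$ be essential in $\E$, hence in $\T$, and choose $p_1$ and $p_2$ as in (b). By (a), the inclusion $\E\subseteq\T$ lifts to $(E_1,e_1)$. The pullback of $p_2$ along this lift is a covering of $\E$ that unwinds $\beta$. It then unwinds all loops uniformly close to $\beta$, so that $r_n\circ\beta$ is essential for large $n$. A reader who prefers to quote Proposition~\ref{earring}, as in \cite{BF}, may skip both proofs in Section~3.
\end{remark}

\end{document}
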